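\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title{A Short Proof of the Maximum Rate of Single-Symbol Decodable STBCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Square Space-Time Block Codes (STBCs) from complex orthogonal designs are single-symbol decodable (SSD), and their best rate for $2^a$ antennas is $\frac{a+1}{2^a}$. Karmakar and Rajan showed that among all square SSD codes with unitary weight matrices the best rate is $\frac{a}{2^{a-1}}$. Their proof, and the shorter one of Karmakar, Srinath and Rajan, rest on the structure theory of families of anticommuting matrices. In this paper the theorem is proved with no tool beyond the spectral theorem. Diagonalizing one matrix of a code yields a code with half as many antennas and two fewer symbols. For two antennas, the bound holds because two planes through the origin of $\mathbb{R}^3$ share a line. Unitarity is not needed, and so the same bound holds for every full-diversity square SSD code.
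\end{abstract}

\section{Introduction and Preliminaries}
\label{sec1}

Suppose that an $n\times n$ codeword $S$ is sent from $n$ antennas, in $n$ time slots, over a quasi-static fading channel. The receiver knows the channel matrix $H$ and observes $R=SH+N$, where $N$ is white Gaussian noise. Its maximum likelihood decision is the codeword that minimizes the squared Frobenius norm $\|R-SH\|^2$.

Write $\jj=\sqrt{-1}$. A linear STBC in $K$ complex symbols $x_i=x_{iI}+\jj x_{iQ}$ has the form
\begin{equation}
\label{ldc}
S=\sum_{i=1}^{K}\left(x_{iI}A_{iI}+x_{iQ}A_{iQ}\right),
\end{equation}
with \emph{weight matrices} $A_{iI},A_{iQ}\in\mathbb{C}^{n\times n}$. Its rate is $K/n$. As in \cite{KaR}, the two weight matrices of each symbol are assumed to be linearly independent over $\mathbb{R}$. Thus
\begin{equation}
\label{planes}
V_i=\mathbb{R}A_{iI}+\mathbb{R}A_{iQ}
\end{equation}
is a \emph{plane}, by which we always mean a real vector space of dimension two.

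Let $X^H$ be the conjugate transpose of $X$, and write
\[
X\perp Y \quad\text{if}\quad X^HY+Y^HX=0 .
\]
The code \eqref{ldc} is called \emph{Single-Symbol Decodable (SSD)} \cite{KhR,KaR} if
\begin{equation}
\label{ssd}
X\perp Y\quad\text{for all } X\in V_i,\ Y\in V_k,\ i\neq k .
\end{equation}
By bilinearity this is the usual condition on the weight matrices of distinct symbols. It removes the cross terms from $S^HS$, so that the decoding metric can be minimized one symbol at a time. An SSD code whose weight matrices are all unitary belongs to one of two classes:
\begin{enumerate}
\item it is a \emph{Complex Orthogonal Design (COD)} if $A_{iI}\perp A_{iQ}$ for every $i$;
\item it is a \emph{Unitary-Weight SSD (UW-SSD) code} otherwise.
\end{enumerate}

Throughout, $a\geq1$ is an integer. For $n=2^a$ the maximum rate of a square COD is $\frac{a+1}{2^a}$ \cite{TiH}. Khan and Rajan \cite{KhR} found the maximum $\frac{a}{2^{a-1}}$ for a class of codes with singular weight matrices, which contains the square Coordinate Interleaved Orthogonal Designs (CIODs). The main theorem of Karmakar and Rajan \cite[Theorems 4 and 5]{KaR} is that the maximum rate of UW-SSD codes is also $\frac{a}{2^{a-1}}$; that is, $K\leq 2a$, and equality can be attained.

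The proof in \cite{KaR} starts from the Hurwitz--Radon bound $K\leq 2a+2$. It then excludes $K=2a+2$ and $K=2a+1$ separately, using Schur's lemma and the irreducible representations of Clifford algebras. The simplest earlier proof known to us is that of Karmakar, Srinath and Rajan \cite[Theorem 1]{KSR}. It quotes two results on pairwise anticommuting invertible matrices of size $2^a$: there are at most $2a+1$ of them, and the $2^{2a}$ products formed from $2a$ of them are a basis of $\mathbb{C}^{2^a\times2^a}$. It then works out when two such products commute, and excludes the same two values of $K$ by expanding the weight matrices in this basis.

This paper contributes the following.
\begin{itemize}
\item A proof of $K\leq 2a$ by reduction to two antennas (Theorem~\ref{ubthm}). It needs no Hurwitz--Radon bound, representation theory or basis of products, and it treats all $K>2a$ at once.
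\item The same bound for all full-diversity SSD codes of size $2^a$, whatever their weight matrices (Corollary~\ref{fdcor}).
\end{itemize}

Halving the dimension is a classical way to count anticommuting matrices. That counting problem is treated in \cite{New}, and a halving induction for it is given in \cite[Section 5]{Hru}. Passing between sizes $n$ and $2n$ through off-diagonal blocks is also standard; see, e.g., \cite{ALP}. The point added here is that the halving can be done by an injective linear map that preserves $\perp$. It therefore carries the whole planes \eqref{planes} down to size two, where a dimension count finishes the proof.

Section~\ref{sec2} introduces the class of codes to which the proof applies and normalizes them. Section~\ref{sec3} derives, for completeness, known codes that meet the bound. The bound is proved in Section~\ref{sec4}, which depends only on Section~\ref{sec2}. Section~\ref{sec5} deals with non-unitary weights, and Section~\ref{sec6} contains closing remarks.

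\section{Regular SSD codes}
\label{sec2}

Condition \eqref{ssd} depends only on the planes $V_i$, so we may specify a code by its planes and take any basis of each as weight matrices.

\begin{definition}
An SSD code is \emph{regular} if each of its planes contains an invertible matrix. An \emph{$(n,K)$ code} is a regular $n\times n$ SSD code in $K$ symbols. It is \emph{normalized} if $I_n\in V_K$.
\end{definition}

CODs and UW-SSD codes are regular, since unitary matrices are invertible. The next lemma is the usual normalization, used for unitary weights in \cite{KaR} and for invertible weights in \cite{BMS}.

\begin{lemma}
\label{normal}
If there is an $(n,K)$ code, then there is a normalized one. In a normalized code the matrices of $V_1,\dots,V_{K-1}$ are skew-Hermitian, and any two matrices from different planes in this list anticommute.
\end{lemma}
\begin{IEEEproof}
Choose an invertible $A\in V_K$ and replace every $X$ by $XA^{-1}$. This preserves dimensions and invertibility. It also preserves $\perp$, because $X^HY+Y^HX$ is multiplied by $(A^{-1})^H$ on the left and by $A^{-1}$ on the right. Finally, $X\perp I_n$ says that $X^H=-X$, and for skew-Hermitian matrices $X\perp Y$ says that $XY=-YX$.
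\end{IEEEproof}

For a $q\times p$ matrix $Z$, define the skew-Hermitian matrix
\[
\Phi(Z)=\begin{bmatrix}0&-Z^H\\ Z&0\end{bmatrix}
\]
of size $p+q$. For $W$ of the same size as $Z$, block multiplication gives
\begin{equation}
\label{phi}
\Phi(Z)^H\Phi(W)=\begin{bmatrix}Z^HW&0\\0&ZW^H\end{bmatrix}.
\end{equation}

\section{Construction of maximum-rate UW-SSD codes}
\label{sec3}

Nothing in this section is new. Lemma~\ref{double} gives the weight matrices of a square COD \cite{TiH}, and the codes of Theorem~\ref{exist} are, up to the choice of that COD, those of \cite[Section VII]{KaR}.

\begin{lemma}
\label{double}
There are unitary matrices $C_1,\dots,C_{2a}$ of size $2^{a-1}$ with $C_i\perp C_k$ for $i\neq k$.
\end{lemma}
\begin{IEEEproof}
For $a=1$ take $1$ and $\jj$. Given such matrices of size $m$, consider
\[
I_{2m},\quad J=\jj\diag(I_m,-I_m),\quad \Phi(C_1),\dots,\Phi(C_{2a}).
\]
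These are unitary, all but $I_{2m}$ are skew-Hermitian, and $J$ anticommutes with each $\Phi(C_i)$. It remains to check that $\Phi(C_i)\perp\Phi(C_k)$ for $i\neq k$. This follows from \eqref{phi} and
\[
C_iC_k^H+C_kC_i^H=C_i\left(C_k^HC_i+C_i^HC_k\right)C_i^H=0 .
\]
\end{IEEEproof}

\begin{theorem}
\label{exist}
The weight matrices
\[
A_{iI}=\diag(C_i,C_i),\qquad A_{iQ}=\diag(C_i,-C_i),
\]
for $1\leq i\leq 2a$, define a $2^a\times2^a$ UW-SSD code of rate $\frac{a}{2^{a-1}}$.
\end{theorem}
\begin{IEEEproof}
The weight matrices are unitary, and $V_i$ is the plane of all $\diag(uC_i,vC_i)$ with $u,v\in\mathbb{R}$. So \eqref{ssd} holds block by block. The code is not a COD, since $A_{iI}^HA_{iQ}+A_{iQ}^HA_{iI}=2\diag(I,-I)\neq0$.
\end{IEEEproof}

\begin{example}
For $a=2$ the code is $\diag(G(u),G(v))$, where $u_i=x_{iI}+x_{iQ}$, $v_i=x_{iI}-x_{iQ}$, and
\[
G(u)=\begin{bmatrix}u_1+\jj u_2&-u_3+\jj u_4\\ u_3+\jj u_4&u_1-\jj u_2\end{bmatrix}
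\]
is the Alamouti design.
\end{example}

\section{An upper bound on the rate of regular SSD codes}
\label{sec4}

Two lemmas are needed. The first halves the number of antennas, and the second settles the case of two antennas.

\begin{lemma}
\label{halve}
If there is an $(n,K)$ code with $K\geq3$, then $n$ is even and there is an $(n/2,K-2)$ code.
\end{lemma}
\begin{IEEEproof}
Normalize the code and choose an invertible $D\in V_{K-1}$. By Lemma~\ref{normal}, $D$ is skew-Hermitian. Conjugating all the planes by one unitary matrix gives another normalized code, so we may assume that
\[
D=\jj\diag(d_1,\dots,d_n),
\]
where the first $p$ numbers $d_r$ are positive and the last $q=n-p$ are negative.

Let $X\in V_i$ with $i\leq K-2$. The equation $DX+XD=0$ reads $(d_r+d_s)X_{rs}=0$, so $X_{rs}=0$ whenever $d_r$ and $d_s$ have the same sign. Since $X$ is skew-Hermitian, it follows that
\[
X=\Phi(\widehat X),
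\]
where $\widehat X$ is the lower left $q\times p$ block of $X$. In particular,
\[
\rank X=2\rank\widehat X\leq2\min(p,q).
\]
As $V_1$ contains a matrix of rank $n$, we get $p=q=n/2$, and $\widehat X$ is invertible whenever $X$ is.

The map $X\mapsto\widehat X$ is $\mathbb{R}$-linear and injective on each of $V_1,\dots,V_{K-2}$. Their images are therefore $K-2$ planes of matrices of size $n/2$, each containing an invertible matrix. By \eqref{phi}, the upper left block of $X^HY+Y^HX$ is $\widehat X^H\widehat Y+\widehat Y^H\widehat X$. So these planes satisfy \eqref{ssd}.
\end{IEEEproof}

\begin{lemma}
\label{base}
There is no $(2,3)$ code.
\end{lemma}
\begin{IEEEproof}
Suppose there is one, and normalize it. Every $X$ in $V_1$ or $V_2$ anticommutes with an invertible $Y$ from the other of these planes. Hence $X=-YXY^{-1}$ and $\tr X=0$. Both planes thus lie in the space of traceless skew-Hermitian matrices
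\[
\begin{bmatrix}\jj t&-z^*\\ z&-\jj t\end{bmatrix},\qquad t\in\mathbb{R},\ z\in\mathbb{C},
\]
which has real dimension three. So they share a matrix $X\neq0$. But then \eqref{ssd} gives $X\perp X$, that is, $X^HX=0$, a contradiction.
\end{IEEEproof}

The main result now follows.

\begin{theorem}
\label{ubthm}
Every regular $2^a\times2^a$ SSD code in $K$ symbols, and in particular every UW-SSD code of this size, has rate
\[
\frac{K}{2^a}\leq\frac{a}{2^{a-1}} .
\]
\end{theorem}
\begin{IEEEproof}
If $K>2a$, keep only $2a+1$ of the planes. Applying Lemma~\ref{halve} $a-1$ times gives codes with parameters
\[
(2^a,2a+1)\to(2^{a-1},2a-1)\to\cdots\to(2,3),
\]
contrary to Lemma~\ref{base}.
\end{IEEEproof}

By Theorem~\ref{exist}, UW-SSD codes attain this bound for every $a\geq1$.

\section{Diversity and non-unitary weight SSD codes}
\label{sec5}

Let the symbols range independently over finite signal sets, each with at least two points. The code has \emph{full diversity} if the difference of any two distinct codewords is invertible.

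\begin{corollary}
\label{fdcor}
The maximum rate of a full-diversity $2^a\times2^a$ SSD code is $\frac{a}{2^{a-1}}$.
\end{corollary}
\begin{IEEEproof}
Changing only the symbol $x_i$ changes the codeword by a nonzero matrix of $V_i$, which is invertible by full diversity. So the code is regular and Theorem~\ref{ubthm} applies.

Conversely, take the code of Theorem~\ref{exist}. Following \cite[Section V]{KaR}, use a signal set in which no nonzero difference $\Delta x$ has $\Delta x_I=\pm\Delta x_Q$; any finite set has this property after a suitable rotation. With $u_i=\Delta x_{iI}+\Delta x_{iQ}$ and $v_i=\Delta x_{iI}-\Delta x_{iQ}$, a difference $\Delta S$ of distinct codewords satisfies
\[
\Delta S^H\Delta S=\diag\Big(\sum_i u_i^2\,I,\ \sum_i v_i^2\,I\Big).
\]
Both sums are positive, so $\Delta S$ is invertible.
\end{IEEEproof}

The weight matrices in Corollary~\ref{fdcor} may all be singular, as they are for CIODs. Thus one argument accounts for the equal maxima found for $2^a$ antennas in \cite{KhR} and in \cite{KaR}.

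\begin{remark}
Regularity cannot be omitted from Theorem~\ref{ubthm}. The code $\diag(x_1,\dots,x_{2^a})$ is SSD and has $K=2^a$, which exceeds $2a$ for $a\geq3$.
\end{remark}

\section{Discussion}
\label{sec6}

The proof shows that the gap between $2a$ and the Hurwitz--Radon value $2a+2$ comes entirely from the case of two antennas. In \cite{KSR} that case is noted, for unitary weights, as a consequence of the general theorem. Here it implies the general theorem.

When $n=2^am$ with $m\geq3$ odd, the halving never reaches size two, and the gap disappears. An $(n,2a+3)$ code would give an $(m,3)$ code, which Lemma~\ref{halve} forbids. On the other hand, take the $2a+2$ matrices $C_i$ of size $2^a$ supplied by Lemma~\ref{double}. Then $A_{iI}=I_m\otimes C_i$ and $A_{iQ}=\diag(1,\dots,1,-1)\otimes C_i$ define a UW-SSD code with $K=2a+2$.

The proof of Lemma~\ref{halve} works for real subspaces $V_i$ of any dimension, and it preserves their dimensions. It therefore applies to codes decoded in groups of $\lambda$ real symbols, whose maximum rate for unitary weights and $\lambda=3,4$ is given in \cite{BaR}. A natural problem is to find the analogue of Lemma~\ref{base} for general $\lambda$.

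\end{document}
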